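# Ten, eight or four: the sharp classification of small-ball modes, and modes that merge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klebanov, Lambley and Sullivan list 282 small-ball definitions of a mode and state that exactly ten satisfy three natural axioms. We show that this classification needs correcting and that the answer depends on the geometry of the space. On each nonzero finite-dimensional normed space there are exactly ten notions, two of which are not on their list. On each infinite-dimensional separable normed space there are exactly eight, and on the class of all metric spaces exactly four. We determine all implications among these notions. We also answer the two questions that close their paper: one further axiom singles out the classical strong and weak modes, and an explicit mode map satisfies the three axioms together with the merging property.

## 1. Setting and results

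### 1.1 Definitions

We use the framework of [KLS]. Measures on a metric space $X$ are defined on the σ-algebra generated by the open balls. Nonzero finite measures are tacitly normalised. Write
$$f(x,r)=f_\mu(x,r)=\mu(B(x,r)),\qquad M(r)=M_\mu(r)=\sup_x f(x,r),$$
and $\operatorname{supp}\mu=\{x: f(x,r)>0\text{ for all }r>0\}$. On a vector space, $\tau_b\mu=\mu(\cdot-b)$.

A *mode map* on a class $\mathcal X$ of metric spaces assigns a set $\mathfrak M(\mu)\subseteq X$ to each probability measure $\mu$ on each $X\in\mathcal X$. It is *meaningful* if it satisfies the following axioms.

* **(LP)** If $\mu$ has a continuous density $\rho$ on Euclidean $\mathbb R^m$, then $\mathfrak M(\mu)=\operatorname{arg\,max}\rho$.
* **(AP)** If $\mu$ is a non-atomic measure plus finitely many (at least one) point masses, then $\mathfrak M(\mu)$ is the set of heaviest atoms.
* **(CP)** Let $X$ be a vector space with a translation-invariant metric, let $S=\operatorname{supp}\mu\ne\emptyset$, and let $\operatorname{dist}(S,S+b)>0$. Then, for $\alpha\in[0,1]$, the set $\mathfrak M(\alpha\mu+(1-\alpha)\tau_b\mu)$ equals $\mathfrak M(\mu)$ if $\alpha>\frac12$, equals $\mathfrak M(\mu)+b$ if $\alpha<\frac12$, and equals their union if $\alpha=\frac12$.

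For non-negative sequences, write $a_n\gtrsim b_n$ if for each $\theta\in(0,1)$ we have $a_n\ge\theta b_n$ for all large $n$. This is the condition $\liminf a_n/b_n\ge1$, with the conventions $0/0=1$ and $c/0=\infty$ of [KLS].

A *word* is a string of quantifiers over the following objects, each used at most once:

* ns, a positive null sequence $(r_n)$, which must occur;
* as, a sequence $u_n\to u$;
* cp, a point $v\ne u$;
* cs, a sequence $v_n\to v$, allowed only after cp.

A point $u$ is a mode for the word if, under these quantifiers,
$$f(u_n,r_n)\gtrsim f(v_n,r_n).\tag{1}$$
Absent sequences are constant. If cp is absent, the right side is $M(r_n)$. There are 282 words. We name the following mode maps as in [KLS].

| name | word | name | word |
|---|---|---|---|
| s | ∀ns | w | ∀ns ∀cp |
| gs | ∀ns ∃as | pw | ∃ns ∀cp |
| ps | ∃ns | wp | ∀cp ∃ns |
| pgs | ∃ns ∃as | e | ∀cp ∀cs ∃as ∀ns |
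| gwa | ∀ns ∃as ∀cp ∀cs | gwap | ∃as ∀cp ∀cs ∃ns |
| pgwa | ∃ns ∃as ∀cp ∀cs | wgap | ∀cp ∃as ∀cs ∃ns |

### 1.2 Previous results

Strong modes (s) are due to [DLSV], weak modes (w) to [HB, AKLS], and generalised strong modes (gs) to [CHKP].

The only classification I know of is the main theorem of [KLS]. It states that, on the class of all metric spaces, the meaningful maps defined by words are exactly s, gs, ps, pgs, e, w, pw, wp, gwap and wgap, and that they form a distributive lattice. Several words are excluded there by a measure on $\ell^2$, so the theorem gives no classification on $\mathbb R^m$.

The same paper shows that these ten maps all fail the *merging property*, a phenomenon also studied in [LS]:

* **(MP)** If $A,B$ have positive mass, $\operatorname{dist}(A,B)>0$, and $\mathfrak M(\mu|_A)$ and $\mathfrak M(\mu|_B)$ are nonempty, then $\mathfrak M(\mu|_{A\cup B})\neq\emptyset$.

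It closes by asking for further axioms that single out some of the definitions, and for mode maps that satisfy (MP).

### 1.3 New results

**Theorem 1.** *Let $\mathcal X$ be a class of metric spaces that contains a nonzero separable real normed space. The meaningful mode maps on $\mathcal X$ defined by words are exactly the following.*

*(a) If all spaces in $\mathcal X$ are separable and locally compact, the **ten** maps* s, gs, ps, pgs, e, w, pw, wp, gwa, pgwa.

*(b) If all spaces in $\mathcal X$ are separable and one is an infinite-dimensional normed space, the **eight** maps* s, gs, ps, pgs, e, w, pw, wp.

*(c) If $\mathcal X$ is the class of all metric spaces, the **four** maps* e, w, pw, wp.

*In each case the listed maps are distinct, and the inclusions among them are exactly those generated by*
$$\begin{gathered}\mathrm{s}\subseteq\mathrm{gs},\mathrm{ps},\mathrm{e};\qquad \mathrm{gs}\subseteq\mathrm{pgs},\mathrm{gwa};\qquad \mathrm{ps}\subseteq\mathrm{pgs},\mathrm{pw};\\ \mathrm{e}\subseteq\mathrm{w},\mathrm{gwa};\qquad \mathrm{w}\subseteq\mathrm{pw}\subseteq\mathrm{wp};\qquad \mathrm{pgs},\mathrm{gwa}\subseteq\mathrm{pgwa}.\end{gathered}\tag{2}$$

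Taking $\mathcal X=\{X\}$ settles the problem for every nonzero separable normed space.

Theorem 1 contradicts the theorem of [KLS] as stated. The maps gwap and wgap violate (CP) already for an absolutely continuous measure on $\mathbb R$, and no other value for $0/0$ restores their list (Remark 10). In (a) and (b) the order has two maximal elements, so it is not a lattice.

Maxima of densities have a further property, analogous to the consistency axiom of voting theory [Y]:

* **(RP)** A common mode of two measures on $X$ is a mode of each of their convex combinations.

**Theorem 2.** *In cases (a) and (b), the meaningful maps defined by words that satisfy (RP) are exactly* s *and* w. *In case (c),* w *is the only one.*

The last theorem concerns arbitrary mode maps. Let **(XP)**, *exact merging*, be (MP) with the stronger conclusion that $\mathfrak M(\mu|_{A\cup B})$ equals $\mathfrak M(\mu|_A)$, $\mathfrak M(\mu|_B)$ or their union. Call a nonempty finite set $F$ *modal* if $\max_{x\in F}f(x,r)/M(r)\to1$ as $r\to0$.

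**Theorem 3.** *Work on the class of separable metric spaces.*

*(a) Let $\mathfrak M^\flat(\mu)$ be the union of the modal sets of least cardinality, or $\emptyset$ if there is no modal set. Then $\mathfrak M^\flat$ is meaningful and satisfies (MP). It equals* s *whenever a strong mode exists, and $\mathfrak M^\flat(\mu)\subseteq\operatorname{supp}\mu$.*

*(b) In ZFC there is a meaningful map $\mathfrak M$ that satisfies (XP) and $\mathrm s\subseteq\mathfrak M\subseteq\operatorname{supp}$.*

*(c) Any map with the properties in (b), even on $\mathbb R$ alone, yields a subset of Cantor space without the Baire property. Hence, if ZF is consistent, (b) cannot be proved in ZF with dependent choice (DC).*

Section 2 and §4.1 streamline arguments of [KLS]. They are included so that no result of that paper is assumed.

## 2. Reduction of the words

We describe quantifiers as moves in a game: Prover makes the ∃ choices and Refuter makes the ∀ choices. In a nonzero normed space we fix a unit vector and identify its span with $\mathbb R$. Let wpg denote the map of the word ∀cp ∃ns ∃as.

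**Lemma 4.** *Every mode map with $\mathrm s\subseteq\mathfrak M\subseteq\mathrm{wpg}$ satisfies (LP) and (AP).*

*Proof.* For (LP), let $V(r)$ be the volume of an $r$-ball. Then $f(x_n,r_n)/V(r_n)\to\rho(x)$ whenever $x_n\to x$, and $M(r)\le V(r)\sup\rho$. So maximisers of $\rho$ are s-modes, and other points are not wpg-modes.

For (AP), let $a$ be the largest mass of an atom. If $x_n\to x$, then $\limsup f(x_n,r_n)\le\mu(\{x\})$. So a point of mass less than $a$ is not a wpg-mode.

Suppose that $f(x_n,r_n)\ge a+\varepsilon$ for some points $x_n$ and radii $r_n\to0$. By the reverse Fatou lemma, some $x$ lies in infinitely many of these balls. Along that subsequence $x_n\to x$, so $\mu(\{x\})\ge a+\varepsilon$, which is impossible. Hence $M(r)\to a$, and the heaviest atoms are s-modes. ∎

Call an as- or cs-quantifier *idle* if the ns-quantifier comes later and is of the opposite type, and *active* otherwise. The player of an active quantifier knows the radii: either they have been declared, or that player will choose them. Call a word *admissible* if it has no ∃cp, no active ∃cs and no active ∀as.

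**Lemma 5.** *An inadmissible word violates (AP) on every nonzero separable normed space.*

*Proof.* First take $\mu=2\delta_0+\delta_1$ and $u=1$. With ∃cp, Prover takes $v=2$. With an active ∃cs, Prover takes $v_n=v+2r_n$. In both cases the right side of (1) is eventually zero, so $1$ is a mode, contrary to (AP).

In the remaining case there is an active ∀as and no ∃cp. Let $\mu=\delta_0+\mu_0$, where $\mu_0$ is non-atomic with support $\overline B(3,1)$. A countable mixture of uniform measures on segments will do. For $u=0$, Refuter takes $u_n=2r_n$, and $v=3$ if cp occurs. Eventually the left side of (1) is zero and the right side is positive. So $0$ is not a mode. ∎

**Lemma 6.** *For an admissible word, $\mathfrak M(\mu)\subseteq\operatorname{supp}\mu$ whenever the support is nonempty.*

*Proof.* If $u\notin\operatorname{supp}\mu$, the left side of (1) is eventually zero. Refuter can keep the right side positive. This is automatic if cp is absent. Otherwise Refuter takes $v\in\operatorname{supp}\mu$, takes $v_n=v$ if ∀cs occurs, and takes $r_n>d(v_n,v)$ if an idle ∃cs occurs. ∎

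**Lemma 7.** *If all as- and cs-quantifiers of an admissible word are idle, deleting them does not change its map. That map is therefore* s, ps, w, pw *or* wp.

*Proof.* Let $D(r)=f(v,r)$ and $D_n(r)=f(v_n,r)$, or let both be $M(r)$ if cp is absent. Put $\delta_n=d(u_n,u)+d(v_n,v)$, omitting absent terms. The functions $f(u,\cdot)$ and $D$ are nondecreasing and left-continuous. In each case below, one inclusion follows by taking constant sequences, and we prove the other.

*Words with ∀ns.* Suppose that $f(u_n,r_n)\gtrsim D_n(r_n)$ for every null sequence $(r_n)$. Given a null sequence $(s_k)$, choose $\eta_k\in(0,s_k/2)$ with $D(s_k-2\eta_k)\ge(1-1/k)D(s_k)$. Choose $n_1<n_2<\cdots$ with $\delta_{n_k}\le\eta_k$. Put $r_{n_k}=s_k-\eta_k$, and $r_n=1/n$ for other $n$. Then
$$f(u,s_k)\ge f(u_{n_k},r_{n_k})\gtrsim D_{n_k}(r_{n_k})\ge D(s_k-2\eta_k)\gtrsim D(s_k).$$

*Words with ∃ns.* Suppose that $f(u,s_k)\gtrsim D(s_k)$. Choose $\eta_k\in(0,s_k/2)$ with $f(u,s_k-2\eta_k)\ge(1-1/k)f(u,s_k)$. Let $k=k(n)\to\infty$ so slowly that eventually $\delta_n\le\eta_k$, and put $r_n=s_k-\eta_k$. Then
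$$f(u_n,r_n)\ge f(u,s_k-2\eta_k)\gtrsim D(s_k)\ge D_n(r_n).$$
If ns precedes cp, then cs is absent, and these radii do not depend on $v$. ∎

In particular $\mathrm e\subseteq\mathrm w$, since an e-mode is a mode for ∀cp ∃as ∀ns.

The other admissible words without cp define gs and pgs. Every remaining admissible word contains ∀cp and has one of three types.

* **Type I:** an active ∃as and no ∀cs.
* **Type II:** an active ∀cs and no ∃as.
* **Type III:** both ∃as and ∀cs.

After commuting adjacent like quantifiers, there are fifteen words of type III.

| | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $A_j$ | ∀ns ∃as ∀cp ∀cs | ∀ns ∀cp ∃as ∀cs | ∀ns ∀cp ∀cs ∃as |
| $B_j$ | ∃as ∀cp ∀cs ∀ns | ∀cp ∃as ∀cs ∀ns | ∀cp ∀cs ∃as ∀ns |
| $C_j$ | ∃ns ∃as ∀cp ∀cs | ∃ns ∀cp ∃as ∀cs | ∃ns ∀cp ∀cs ∃as |
| $D_j$ | ∃as ∀cp ∃ns ∀cs | ∀cp ∃ns ∃as ∀cs | ∀cp ∃ns ∀cs ∃as |
| $E_j$ | ∃as ∀cp ∀cs ∃ns | ∀cp ∃as ∀cs ∃ns | ∀cp ∀cs ∃as ∃ns |

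Each row increases from left to right, and $A_j\subseteq C_j$. Here $A_0=\mathrm{gwa}$, $B_2=\mathrm e$, $C_0=\mathrm{pgwa}$, $E_0=\mathrm{gwap}$ and $E_1=\mathrm{wgap}$.

## 3. The meaningful maps

**Lemma 8.** *Let $X$ be separable and locally compact. Fix $u$ and a null sequence $(r_n)$. Suppose that for every $v\ne u$ and every $v_n\to v$, some $u_n\to u$ satisfies (1). Then a single sequence $u_n\to u$ satisfies*
$$f(u_n,r_n)\gtrsim\sup_{x\in K}f(x,r_n)\quad\text{for every compact }K\neq\emptyset.\tag{3}$$

*Proof.* The hypothesis also holds for $v=u$, by taking $u_n=v_n$. Put $F_n(E)=\sup_{x\in E}f(x,r_n)$. We claim that $F_n(B(u,\delta))\gtrsim F_n(K)$ for each $\delta>0$ and each compact $K$.

If not, there is $\theta<1$ such that, for infinitely many $n$, some $x_n\in K$ satisfies $F_n(B(u,\delta))<\theta f(x_n,r_n)$. Pass to a subsequence along which $x_n\to v$. Set $v_n=x_n$ on this subsequence and $v_n=v$ elsewhere. The sequence $u_n$ supplied by the hypothesis eventually lies in $B(u,\delta)$, which is a contradiction.

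Choose compact sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover $X$. Choose $N_1<N_2<\cdots$ such that $F_n(B(u,1/j))\ge(1-1/j)F_n(K_j)$ for $n\ge N_j$. For $N_j\le n<N_{j+1}$, pick $u_n\in B(u,1/j)$ with $f(u_n,r_n)\ge(1-1/j)^2F_n(K_j)$. Every compact set lies in some $K_j$, so (3) holds. ∎

A convergent sequence lies in a compact set. So on these spaces
$$A_0=A_1=A_2=\mathrm{gwa},\qquad C_0=C_1=C_2=\mathrm{pgwa},$$
and both maps are unchanged if $v=u$ is allowed as a comparison point. They are gs and pgs with the supremum over $X$ replaced by suprema over compact sets. It also follows that $\mathrm e\subseteq A_2=\mathrm{gwa}$ on these spaces. The inclusions in (2) not yet discussed are immediate on every space.

**Proposition 9.** *The maps* e, w, pw, wp *are meaningful on all metric spaces. The maps* s, gs, ps, pgs *are meaningful on separable spaces. The maps* gwa, pgwa *are meaningful on separable locally compact spaces.*

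*Proof.* Lemma 4 gives (LP) and (AP). All the maps commute with translations. So for (CP) it suffices to treat $\nu=\alpha\mu+\alpha'\tau_b\mu$ with $\alpha\ge\alpha'=1-\alpha>0$.

By Lemma 6, the modes of $\nu$ lie in $\operatorname{supp}\nu=S\cup(S+b)$. If $x_n\to x\in S$ and $r_n\to0$, then eventually
$$f_\nu(x_n,r_n)=\alpha f_\mu(x_n,r_n),\qquad f_\nu(x_n+b,r_n)=\alpha' f_\mu(x_n,r_n).\tag{4}$$
If $X$ is separable, then $\mu(S)=1$, and so
$$M_\nu(r)=\alpha M_\mu(r)>0\qquad\text{for }r<\tfrac12\operatorname{dist}(S,S+b).\tag{5}$$
Equations (4) and (5) give (CP) for s, gs, ps and pgs.

For the other six maps, comparisons with points outside the support hold automatically. Moreover, allowing $v=u$ changes none of them. This is trivial for w, pw and wp. For e, take $u_n=v_n$. For gwa and pgwa it follows from Lemma 8.

By (4), a point $u\in S$ is therefore a mode of $\nu$ if and only if it is a mode of $\mu$. Indeed, the comparison with $v+b$ under $\nu$ follows from the comparison with $v$ under $\mu$, including when $v=u$. If $\alpha=\alpha'$, the same argument applies to $S+b$.

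It remains to show that, if $\alpha>\alpha'$, no point $u+b$ with $u\in S$ is a mode of $\nu$. Use the comparison point $u$.

* For wp the ratio in (1) is eventually $\alpha'/\alpha<1$. This also covers e, w and pw.
* For pgwa, and hence gwa, suppose that $(r_n)$ and $(u_n+b)$ are witnesses. Comparison with the constant sequence $u$ shows that $f_\mu(u_n,r_n)>0$ eventually. Comparison with $v_n=u_n$ then gives the ratio $\alpha'/\alpha<1$, a contradiction. ∎

## 4. All other words violate cloning

Fix a nonzero separable normed space $X$. A ball of radius $r$ meets any line in an interval of length at most $2r$.

Let $\mu$ be supported in the closed unit ball, so that (CP) applies with $b=3$. An admissible word violates (CP) if either of the following holds.

* **(T1)** The point $0$ is a mode of $\mu$ but not of $\mu+\tau_3\mu$.
* **(T2)** The point $0$ is a mode of $\mu+c\,\tau_3\mu$ for some $c>1$.

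For (T2), note that (CP) would make $-3$ a mode of $\mu$, contrary to Lemma 6.

### 4.1 Types I and II, and the words $B_0,B_1$

Let $\sigma$ have density $\frac12x^{-1/2}$ on $(0,1)$, and let $\sigma^-$ be its reflection in $0$. For $r\le\frac12$,
$$f_\sigma(0,r)=\sqrt r,\qquad f_\sigma(r,r)=M_\sigma(r)=\sqrt{2r}.$$
Also $f_\sigma(v_n,r_n)=O(r_n)$ whenever $v_n\to v\ne0$.

*Type I.* Consider $\sigma+\frac43\tau_3\sigma$. Prover takes $u_n=r_n$, and $v_n=v$ if cs occurs. Eventually the left side of (1) is $\sqrt{2r_n}$ and the right side is at most $\frac43\sqrt{r_n}$. So (T2) holds.

*Type II.* If ∀as occurs, it is idle, and Prover takes $r_n=2\|u_n\|+1/n$. With or without ∀as, eventually $f_\sigma(u_n,r_n)\ge\sqrt{r_n/2}$. So $0$ is a mode of $\sigma$. For $\sigma+\tau_3\sigma$, Refuter takes $u_n=0$, $v=3$ and $v_n=3+r_n$, which gives the ratio $1/\sqrt2$. So (T1) holds.

*The words $B_0,B_1$.* The constant sequence shows that $0$ is a mode of $\sigma$. For $\sigma+\tau_3\sigma$, Refuter takes $v=3$ and answers $(u_n)$ with $r_n=\|u_n\|^{1/2}+1/n$ and $v_n=3+r_n$. The ratio is eventually at most $\sqrt{(r_n+\|u_n\|)/(2r_n)}$, which tends to $1/\sqrt2$. So (T1) holds.

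### 4.2 The words $E_j$, including gwap and wgap

For $k\ge1$ put
$$a_k=10^{-k},\qquad m_k=10^{-k^2},\qquad \ell_k=m_k^3\le a_k/100 .$$
Let the *block* $\beta_k$ be the uniform measure of mass $m_k$ on $[-\ell_k,\ell_k]$. For $I\subseteq\mathbb N$ put
$$\beta_I=\sum_{k\in I}\beta_k,\qquad g_I(r)=\sum_{k\in I}m_k\min(1,r/\ell_k).$$
Every $r$-ball has $\beta_I$-mass at most $g_I(r)$, with equality when the centre is $0$. Moreover,
$$g_{\mathbb N\setminus\{k\}}(4\ell_k)\le\sum_{j>k}m_j+4m_k\sum_{j<k}(m_k/m_j)^2=o(m_k).\tag{6}$$

Define
$$\gamma=\sigma^-+\sum_{k\ge1}\bigl(\tau_{a_k-3\ell_k}\beta_k+\tau_{a_k+3\ell_k}\beta_k\bigr).$$
The two blocks with index $k$ are separated by the gap $(a_k-2\ell_k,a_k+2\ell_k)$, which misses $\operatorname{supp}\gamma$. So an open ball of radius $4\ell_k$ centred in the support meets at most one of them. Using (6) and $\sqrt{8\ell_k}=o(m_k)$, we obtain
$$f_\gamma(a_k,4\ell_k)\ge2m_k,\qquad \sup_{x\in\operatorname{supp}\gamma}f_\gamma(x,4\ell_k)\le(1+o(1))m_k.\tag{7}$$

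Let $\nu=\gamma+\frac32\tau_3\gamma$ and $u_n=a_n$. Given any $v_n\to v$, choose the radii as follows.

* If $v_n\notin\operatorname{supp}\nu$, choose $r_n\le1/n$ with $f_\nu(v_n,r_n)=0$.
* If $v_n\in\operatorname{supp}\nu$, choose $r_n=4\ell_n$. Then $f_\nu(v_n,r_n)\le(\frac32+o(1))m_n$, while $f_\nu(u_n,r_n)\ge2m_n$.

Thus (1) holds, and $0$ is an $E_0$-mode of $\nu$. By (T2), the words $E_0,E_1,E_2$ all violate (CP).

**Remark 10.** The verification of (CP) for gwap and wgap in [KLS] takes the mass ratio of two translated balls to be the ratio of the weights. This fails when both balls are null.

Changing the value $q$ of $0/0$ does not restore the list of [KLS]. For $q\ge1$ the definitions are unchanged. For $q<1$, the map e violates (CP). Indeed, $0$ is an e-mode of $\gamma$, because $f_\gamma(0,r)\ge\sqrt r$ for $r\le 1$ and the density is locally bounded away from the origin. For $\gamma+\tau_3\gamma$, Refuter takes $v_n=3+a_n$. If Prover's $u_n$ is outside the support, Refuter picks $r_n\le1/n$ making the numerator zero. Otherwise Refuter picks $r_n=4\ell_n$. By (7), the ratios are at most $\max(q,\frac12+o(1))$, so (T1) holds.

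### 4.3 The words $D_j$, and $A_j,C_j$ in infinite dimensions

Given unit vectors $z_{ik}$, define
$$\mu=\sum_{i\ge1}\sum_{k\ge i}8^{-i}\,\tau_{a_iz_{ik}}\beta_k .$$
Call $a_iz_{ik}$ a *site of level $i$*. We use two choices of the vectors.

* **Line model.** Put $z_{ik}=1$ if $\lfloor k/2^i\rfloor$ is even, and $z_{ik}=-1$ otherwise.
* **Infinite-dimensional model.** Put $z_{ik}=z_k$, where $\|z_k-z_j\|\ge\frac12$ for $k\ne j$. If $\dim X=\infty$, such unit vectors exist by Riesz's lemma.

In both models, a block of level $i$ lies within $a_i/100$ of its site. That site is at distance at least $a_i/2$ from every other site of level $\ge i$. Hence each $v\ne0$ has a neighbourhood that meets the blocks of at most one site. Also $0\in\operatorname{supp}\mu$.

**Lemma 11.** *In either model, for all $x_n\to0$ and $r_n\to0$ there is $y_n\to0$ such that eventually $f(y_n,r_n)>0$ and $f(y_n,r_n)\ge2f(x_n,r_n)$.*

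*Proof.* If $f(x_n,r_n)=0$, take $y_n=0$. Along the other indices, the least level met by $B(x_n,r_n)$ tends to infinity. So it suffices to show the following: if the least level met by $B(x,r)$ is $i\ge2$, then some site $y$ of level $i-1$ has $f(y,r)\ge2f(x,r)$.

Suppose that $r\le a_i/10$. Then the ball meets the blocks of only one site. If $I$ is the set of block indices at that site, then $f(x,r)\le8^{-i}g_I(r)$. At level $i-1$, the blocks with indices in $I$ occupy at most two sites. One of these sites $y$ has $f(y,r)\ge\frac12\,8^{1-i}g_I(r)\ge2f(x,r)$.

Suppose that $r>a_i/10$. Then
$$f(x,r)\le\sum_{j\ge i}8^{-j}\sum_{k\ge i}m_k\le4\cdot8^{-i}m_i .$$
Since $r>\ell_i$, the site $y=a_{i-1}z_{i-1,i}$ has $f(y,r)\ge8^{1-i}m_i\ge2f(x,r)$. ∎

**In the line model, $0$ is a $D_0$-mode.** Take $u_n=a_n$, and let $v\ne0$. If $v$ is outside the support, any radii work. Otherwise a neighbourhood of $v$ meets only the blocks of one site, of level $i$ and with index set $I$.

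Let $n>i$. Binary digits can be prescribed independently, so there are infinitely many $k\ge n$ with $z_{nk}=1$ and $k\notin I$. By (6), one of them satisfies $g_I(\ell_k)\le8^{-n}m_k$. Put $r_n=\ell_k$ for this $k$. Then $r_n\to0$, and for every $v_n\to v$ we eventually have
$$f(u_n,r_n)\ge8^{-n}m_k\ge g_I(r_n)\ge f(v_n,r_n).$$

**In the infinite-dimensional model, $0$ is an $A_0$-mode.** Each site carries a single block, so $f(v_n,r_n)=O(r_n)$ whenever $v_n\to v\ne0$. Given $(r_n)$, for large $n$ let $k=k(n)$ be the largest index with $\ell_k\ge r_n$, and put $u_n=a_kz_k$. Then $u_n\to0$ and
$$f(u_n,r_n)/r_n\ge8^{-k}m_k^{-2}\to\infty .$$

**Failure of (CP).** Take a word $D_j$ with the line model, or a word $A_j$ or $C_j$ with the infinite-dimensional model. By the inclusions noted after the table of type III words, $0$ is a mode of $\mu$.

If $j\in\{0,1\}$, the last quantifier is ∀cs. For $\mu+\tau_3\mu$, Refuter takes $v=3$. Once $(u_n)$ and $(r_n)$ are known, Refuter applies Lemma 11 to them and takes $v_n=3+y_n$. The ratio is eventually at most $\frac12$, so (T1) holds.

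If $j=2$, the last quantifier is ∃as. So the mode condition for $\mu$ at $0$ also holds with comparison point $0$, by taking $u_n=v_n$. Let $\nu=\mu+2\tau_3\mu$, and let $v_n\to v$. Put $v_n'=v_n-3$ if $v\in\operatorname{supp}\mu+3$, and $v'_n=v_n$ otherwise. Eventually $f_\nu(v_n,r_n)\le2f_\mu(v_n',r_n)$.

Prover follows the winning strategy for $\mu$ against $(v'_n)$ and its limit, which depends only on $v$. This yields $(u_n)$. Prover then plays the improved sequence $(y_n)$ of Lemma 11. We get
$$f_\nu(y_n,r_n)\ge2f_\mu(u_n,r_n)\gtrsim2f_\mu(v'_n,r_n)\ge f_\nu(v_n,r_n),$$
so (T2) holds.

### 4.4 The maps s, gs, ps, pgs without separability

Let $X=\ell^2(\Gamma)$ with $\Gamma$ uncountable and standard basis $(\xi_\iota)$. For fixed $x,y\in X$ and $\varepsilon>0$, we have $\|x+\varepsilon\xi_\iota-y\|^2=\|x-y\|^2+\varepsilon^2$ for all but countably many $\iota$. So the countable/co-countable measure on $\{x+\varepsilon\xi_\iota:\iota\in\Gamma\}$ defines a probability measure $\lambda_{x,\varepsilon}$ on the ball σ-algebra. It gives $B(y,r)$ mass $1$ if $\|x-y\|^2+\varepsilon^2<r^2$, and mass $0$ otherwise.

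With $\varepsilon_k=(3/4)^k$, put
$$\mu=\tfrac12\mathrm{Leb}_{[-1,1]}+\sum_{k\ge1}\varepsilon_k\bigl(\lambda_{10k,\varepsilon_k}+\lambda_{10k+3,\varepsilon_k}\bigr).$$
Then $\operatorname{supp}\mu=[-1,1]$. A ball of radius $r<1$ is charged by at most one of the component measures, and has mass at most $r$. Since $f(0,r)=r$, the point $0$ is an s-mode.

The measure $\nu=\mu+\tau_3\mu$ dominates $2\varepsilon_k\lambda_{10k+3,\varepsilon_k}$. Choosing $k$ with $\varepsilon_k<r\le\varepsilon_{k-1}$ gives $M_\nu(r)\ge\frac32r$. Small balls near $0$ have $\nu$-mass at most $r$, so $0$ is not a pgs-mode of $\nu$. Hence (T1) holds for s, gs, ps and pgs.

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Section 2 and §§4.1–4.3 leave only the eight maps in (b) and the words $A_j,C_j$. In case (a), these words define gwa and pgwa by Lemma 8. In cases (b) and (c), they are excluded by §4.3. In case (c), §4.4 also excludes s, gs, ps and pgs. Proposition 9 shows that the remaining maps are meaningful.

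It remains to exclude further inclusions. The following examples work in any nonzero normed space, with $u=0$.

1. **gs but not wp.** Take $\mathrm{Leb}_{[0,1]}$. The choice $u_n=r_n$ eventually attains $M(r_n)$, whereas $f(0,r)=\frac12f(\frac12,r)$ for small $r$.

2. **ps but neither w nor gwa.** Take $\beta_{\rm even}+\tau_3\beta_{\rm odd}$. By (6), $f(0,\ell_k)=M(\ell_k)$ for large even $k$. For odd $k$, every $\ell_k$-ball near $0$ has mass $o(m_k)$, whereas $f(3,\ell_k)\ge m_k$.

3. **e but not pgs.** Take $\sigma+\sum_k\tau_{3k}\beta_k$. The density is locally bounded except at $0$, so $0$ is an e-mode. For $\ell_{k+1}\le r<\ell_k$ we have $M(r)\ge m_{k+1}$, whereas $r$-balls near $0$ have mass at most $\sqrt{2\ell_k}=o(m_{k+1})$.

4. **w but neither e nor pgwa.** Take $\sigma+\sigma^-+2\tau_3\sigma$. For small $r$ we have $f(0,r)=f(3,r)=2\sqrt r$, and $f(v,r)=O(r)$ for other $v$. Balls near $0$ have mass at most $2\sqrt r$, whereas $f(3+r,r)=2\sqrt{2r}$.

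5. **wp but not pw.** Take $\beta_{\mathbb N}+3\tau_3\beta_{\rm even}+3\tau_6\beta_{\rm odd}$. The point $0$ dominates the points near $0$ at every small radius. By (6), it dominates those near $3$ along the radii $\ell_k$ with $k$ odd, and those near $6$ with $k$ even. Since $f(3,r)+f(6,r)=3f(0,r)$, no null sequence works against both $3$ and $6$.

Let ${\uparrow}x$ be the set of maps above $x$ in the order generated by (2). For $x\in\{\mathrm{gs},\mathrm{ps},\mathrm e,\mathrm w\}$, examples 1–4 show that $x\subseteq y$ forces $y\in{\uparrow}x$. The same follows for pw, pgs, gwa and pgwa, because
$$\begin{aligned}{\uparrow}\mathrm{pw}&={\uparrow}\mathrm{ps}\cap{\uparrow}\mathrm w,&{\uparrow}\mathrm{pgs}&={\uparrow}\mathrm{gs}\cap{\uparrow}\mathrm{ps},\\ {\uparrow}\mathrm{gwa}&={\uparrow}\mathrm{gs}\cap{\uparrow}\mathrm e,&{\uparrow}\mathrm{pgwa}&={\uparrow}\mathrm{pgs}\cap{\uparrow}\mathrm{gwa}.\end{aligned}$$
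For s there is nothing to prove. Finally, $\mathrm{wp}\subseteq y$ forces $y\in{\uparrow}\mathrm{pw}=\{\mathrm{pw},\mathrm{wp}\}$, and example 5 excludes pw. ∎

### Proof of Theorem 2

The mass $f_\mu$ is additive in $\mu$, and $M_\mu$ is subadditive. So w and s satisfy (RP). For each other map we give two measures that have $0$ as a mode, while their sum does not. After normalisation, the sum is a convex combination.

* **gs, pgs, gwa, pgwa.** The point $0$ is a gs-mode of Lebesgue measure on $[0,1]\cup[3,4]$, and of Lebesgue measure on $[-1,0]\cup[3,4]$. The sum has density $1$ near $0$ and density $2$ on $[3,4]$, so $0$ is not even a wpg-mode.

* **ps, pw, wp.** By (6), $0$ is a ps-mode of $\beta_{\rm even}+\tau_3\beta_{\mathbb N}$ and of $\beta_{\rm odd}+\tau_3\beta_{\mathbb N}$. It is not a wp-mode of the sum $\beta_{\mathbb N}+2\tau_3\beta_{\mathbb N}$.

* **e.** The point $0$ is an e-mode of $\sigma+\tau_3\sigma$ and of $\sigma^-+\tau_3\sigma$. Against $v_n\to3$, use $u_n=v_n-3$ and $u_n=3-v_n$ respectively. Against other points, use $u_n=0$. The sum is example 4. ∎

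## 6. Merging: proof of Theorem 3

Let $A,B$ be as in (MP). Write $\mu|_{A\cup B}=p\,\mu|_A+q\,\mu|_B$ with $p,q>0$. Let $f,M$ refer to this measure, and let subscripts refer to the two restrictions. For $r<\frac12\operatorname{dist}(A,B)$, a ball meets at most one of the two sets, so
$$M(r)=\max\{pM_A(r),\,qM_B(r)\}.\tag{8}$$

### Part (a)

Call a modal set of least cardinality *smallest*. If $\limsup_{r\to0} f(x,r)/M(r)<1$, then $x$ can be removed from any modal set. So every point of a smallest modal set is a ps-mode. The modal singletons are exactly the strong modes. Hence $\mathrm s\subseteq\mathfrak M^\flat\subseteq\mathrm{ps}\subseteq\operatorname{supp}$, and $\mathfrak M^\flat=\mathrm s$ when a strong mode exists. Lemma 4 gives (LP) and (AP).

If $F_A$ and $F_B$ are modal for the two restrictions, then (8) shows that $F_A\cup F_B$ is modal for $\mu|_{A\cup B}$. This proves (MP).

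For (CP), use the notation of Proposition 9, together with (4) and (5).

* If $\alpha>\alpha'$, the ps-modes of $\nu$ lie in $S$. A finite subset of $S$ is modal for $\nu$ exactly when it is modal for $\mu$. So the two measures have the same smallest modal sets.
* If $\alpha=\alpha'$, define $\pi:S\cup(S+b)\to S$ by $\pi(x)=\pi(x+b)=x$ for $x\in S$. A finite set $F\subseteq S\cup(S+b)$ is modal for $\nu$ exactly when $\pi(F)$ is modal for $\mu$. So the smallest modal sets of $\nu$ arise from those of $\mu$ by choosing one preimage of each point. Their union is $\mathfrak M^\flat(\mu)\cup(\mathfrak M^\flat(\mu)+b)$. ∎

### Part (b)

Let $\mathcal U$ be an ultrafilter on $(0,1)$ containing every interval $(0,\delta)$. Define
$$\mathfrak M(\mu)=\{u:\lim\nolimits_{\mathcal U}f(u,r)/M(r)=1\}.$$
Then $\mathrm s\subseteq\mathfrak M\subseteq\mathrm{ps}$, which gives (LP), (AP) and $\mathfrak M\subseteq\operatorname{supp}$. Equations (4) and (5) give (CP).

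For (XP), put $L_A=\lim_{\mathcal U}pM_A/M$ and $L_B=\lim_{\mathcal U}qM_B/M$. By (8), $\max(L_A,L_B)=1$. For $u\in\overline A$,
$$\lim\nolimits_{\mathcal U}\frac{f(u,r)}{M(r)}=L_A\cdot\lim\nolimits_{\mathcal U}\frac{f_A(u,r)}{M_A(r)}.$$
So the modes in $\overline A$ are those of $\mu|_A$ if $L_A=1$, and there are none otherwise. The same holds for $B$, and there are no modes outside $\overline A\cup\overline B$. ∎

### Part (c)

The idea of applying a zero–one law to a total preorder comes from work on infinite utility streams [Z, DL]. We use two published results.

* If a group of homeomorphisms of a Polish space acts topologically transitively, then every invariant set with the Baire property is meagre or comeagre [K, Theorem 8.46].
* If ZF is consistent, then so is ZF + DC + "every subset of Cantor space has the Baire property" [S].

Let $T=\{0,1\}^{\mathbb N}$. For $t\in T$, let $\kappa_t$ be the measure on $[-1,1]$ with density $2^{t_1+\dots+t_k}$ on $\{4^{-k}<|x|\le4^{1-k}\}$, for $k\ge1$. This density is integrable, even and nonincreasing in $|x|$. So the centre $0$ maximises the ball mass at every radius.

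**Step 1: a choice function.** Let $Z$ be a nonempty finite set of pairs $(t,x)\in T\times3\mathbb Z$ with distinct positions $x$. Define
$$\mu_Z=\sum_{(t,x)\in Z}\tau_x\kappa_t,\qquad C(Z)=\{(t,x)\in Z:x\in\mathfrak M(\mu_Z)\}.$$
Since $\mathrm s\subseteq\mathfrak M$, we have $C(Z)=Z$ for singletons. By (XP), induction and $\mathfrak M\subseteq\operatorname{supp}$, the set $C(Z)$ is always nonempty, and $C(Z'\sqcup Z'')$ equals $C(Z')$, $C(Z'')$ or their union. Hence, for nonempty $Z'\subseteq Z$,
$$C(Z)\cap Z'\ \text{ is either empty or equal to }\ C(Z').\tag{9}$$

**Step 2: a total preorder.** For pairs with distinct positions, write $z\succeq z'$ if $z\in C(\{z,z'\})$. Any two such pairs are comparable.

Suppose that $z\succeq z'\succeq z''$, with three distinct positions, and let $Z=\{z,z',z''\}$. By (9), $z''\in C(Z)$ implies $z'\in C(Z)$, and $z'\in C(Z)$ implies $z\in C(Z)$. As $C(Z)\neq\emptyset$, we get $z\in C(Z)$. Then (9) gives $z\succeq z''$.

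If $\kappa_t$ and $\kappa_{t'}$ agree near $0$, then $(t,x)$ and $(t',x')$ are tied whenever $x\neq x'$, because both centres are strong modes of the sum. Taking $t=t'$ and using transitivity, we may move either pair in a comparison to an unused position. So comparisons do not depend on positions, and we obtain a total preorder $\succeq$ on $T$. It has two properties.

* If $t'$ is a finite permutation of $t$, then $t\sim t'$, since the densities agree near $0$.
* Let $t^*$ be $t$ with its first digit flipped. Then $t\not\sim t^*$. Indeed, one of $\kappa_t,\kappa_{t^*}$ is twice the other, and (CP) together with $\mathfrak M\subseteq\operatorname{supp}$ excludes the centre of the lighter copy.

**Step 3: the zero–one law.** Let
$$R=\{(t,t'):t\succeq t'\}=\{(t,t'):0\in\mathfrak M(\kappa_t+\tau_3\kappa_{t'})\}\subseteq T^2 .$$
This set is invariant under finite permutations of the coordinates of $T^2=(\{0,1\}^2)^{\mathbb N}$. The action is topologically transitive, as one sees by swapping two initial blocks of equal length.

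Suppose that $R$ has the Baire property. Then it is meagre or comeagre. Since $R$ and its transpose cover $T^2$, it is comeagre. Hence $\{(t,t'):t\sim t'\}$ is comeagre. So is its image under the homeomorphism $(t,t')\mapsto(t^*,t')$. A point of the intersection satisfies $t\sim t'\sim t^*$, a contradiction.

Thus $R$ lacks the Baire property. The argument uses only ZF + DC, so the last assertion of (c) follows from [S]. ∎
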